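# A Short Completeness Proof for Downward XPath on Data Trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abriola, Descotte, Fervari and Figueira gave two equational axiomatizations of XPath with the `child` axis over data trees: one for tests by equality, and one for tests by equality and inequality. We prove both completeness theorems, for node and path expressions, with a single short construction. The canonical model is built from the root down, prescribing in advance which paths reach which data values, so that no subtree is repaired and no values are merged. We also show that the larger system, as listed in the arXiv version of their paper, does not derive the law $\langle\varepsilon\neq\varepsilon\rangle\equiv\mathrm{false}$, which the original proof uses tacitly. We include this law and make no other change to the axioms.

## 1 Introduction

A data tree models an XML document: each node carries a label from a finite alphabet and a value from an infinite domain. XPath queries such a tree by following paths and comparing the values at their ends. The expression $\langle\alpha=\beta\rangle$ holds at a node if some $\alpha$-path and some $\beta$-path from it end in equal values, and $\langle\alpha\neq\beta\rangle$ holds if some such paths end in different values. A complete equational axiomatization guarantees that any two equivalent queries can be rewritten into one another.

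For the `child` axis, such axiomatizations were given by Abriola, Descotte, Fervari and Figueira [1]. The hard part of their proof is to build a model of a consistent normal form. They take models for the children, modify them to obtain suitable witnesses, and merge data values across them. With inequality tests, one merger can trigger others. Controlling these chains takes a second construction and a long case analysis, parts of which are only sketched.

### 1.1 Contributions

We give a self-contained proof of both completeness theorems of [1] (Theorem 7). It rests on two ideas.

1. We strengthen the induction hypothesis. For finitely many data values, we prescribe exactly which paths reach each of them. The children then receive the right values from the start.
2. We define the admissible prescriptions through derivability. A preorder $p\sqsubseteq q$ says that $p$ may be replaced by $q$ at the end of any compared path. It passes from a child to its parent by substitution, so every argument concerns at most two adjacent levels.

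One correction is needed. The system with inequality in [1], as listed on arXiv, does not derive $\langle\varepsilon\neq\varepsilon\rangle\equiv\mathrm{false}$ (Proposition 2), so its completeness theorem is false if read literally. The normal forms of [1] take this law for granted, and every complete system must derive it. We add it as NeqAx0. The system for equality alone is unchanged.

### 1.2 Related Work

The closest work is [1]. From it we take the axioms, the normal forms (inspired there by Fine [8]), and the reduction of completeness to the satisfiability of normal forms. Its key lemmas already seek witnesses whose values avoid unwanted paths; our preorder serves that purpose. The data-free axioms and their basic consequences are due to ten Cate, Litak and Marx [6]. Describing a data value by the set of paths that reach it is an idea from D. Figueira's decision procedure for downward XPath [7].

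Other calculi include a sequent calculus for the fragment DataGL [5], and Hilbert and sequent systems for hybrid XPath [4, 3]. The hybrid systems use nominals, so they do not supply derivations in the systems considered here. Abriola, S. Figueira and González [2] axiomatize XPath with general data comparisons. We have not had access to the text of [2] and make no detailed comparison with it.

The only external result we use is Huntington's axiomatization of Boolean algebras [9].

### 1.3 Organization

In §2 we fix the syntax and semantics. In §3 we treat the two logics together: axioms in §3.1, normal forms in §3.2, and completeness in §3.3, with the canonical model in §3.3.1. Final remarks are in §4.

## 2 Preliminaries

**Syntax.** Fix a finite nonempty set $\mathbb A$ of labels. The path and node expressions of $\mathrm{XPath}_=(\downarrow)$ are

$$\alpha,\beta ::= \varepsilon \mid {\downarrow} \mid [\varphi] \mid \alpha\beta \mid \alpha\cup\beta,$$

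$$\varphi,\psi ::= a \mid \neg\varphi \mid \varphi\wedge\psi \mid \langle\alpha\rangle \mid \langle\alpha=\beta\rangle \mid \langle\alpha\neq\beta\rangle \qquad (a\in\mathbb A).$$

The fragment $\mathrm{XPath}_=(\downarrow)^-$ omits $\langle\alpha\neq\beta\rangle$. We put $\varphi\vee\psi=\neg(\neg\varphi\wedge\neg\psi)$, $\mathrm{true}=\langle\varepsilon\rangle$, $\mathrm{false}=\neg\mathrm{true}$ and $\bot=[\mathrm{false}]$. An empty disjunction is $\mathrm{false}$, and an empty union is $\bot$.

**Data trees.** A data tree is a rooted tree in which every node has a label in $\mathbb A$ and a value in a fixed infinite set.

**Semantics.** Path expressions denote binary relations on nodes. Here $\varepsilon$ is the identity, $\downarrow$ is the child relation, $[\varphi]$ is the identity restricted to the nodes satisfying $\varphi$, and $\alpha\beta$ and $\alpha\cup\beta$ are composition and union. A label holds at the nodes that carry it, and the connectives are classical. Let $V_x(\alpha)$ be the set of values of the nodes $y$ such that $(x,y)$ satisfies $\alpha$. At a node $x$:

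- $\langle\alpha\rangle$ holds iff $V_x(\alpha)\neq\emptyset$;
- $\langle\alpha=\beta\rangle$ holds iff $V_x(\alpha)\cap V_x(\beta)\neq\emptyset$;
- $\langle\alpha\neq\beta\rangle$ holds iff $d\neq e$ for some $d\in V_x(\alpha)$ and $e\in V_x(\beta)$.

Truth at $x$ depends only on the subtree rooted at $x$, and is invariant under injective renaming of values. An equivalence $E\equiv F$ between expressions of the same sort is *valid* in a tree if $E$ and $F$ have the same denotation there.

**Inference rules.** Equivalences are derived from axioms by reflexivity, symmetry, transitivity, and replacement of a subexpression by a provably equivalent one. We write $\varphi\le\psi$ for $\varphi\vee\psi\equiv\psi$, and $\alpha\le\beta$ for $\alpha\cup\beta\equiv\beta$. A node expression $\varphi$ is *consistent* if $\varphi\equiv\mathrm{false}$ is not derivable.

## 3 Axiomatic Systems for $\mathrm{XPath}_=(\downarrow)^-$ and $\mathrm{XPath}_=(\downarrow)$

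### 3.1 Axiomatization

The system $\mathsf{XP}^-$ consists of the instances of Table 1 in the fragment. The system $\mathsf{XP}$ consists of the instances of Tables 1 and 2 in the full language. Except for NeqAx0, the schemes and their names are those of [1].

**Table 1.** Schemes common to both systems.

| Name | Scheme |
|---|---|
| LbAx1 | $\mathrm{true}\equiv\bigvee_{a\in\mathbb A}a$ |
| LbAx2 | $\mathrm{false}\equiv a\wedge b$, for distinct labels $a,b$ |
| PrAx1 | $(\alpha[\neg\langle\beta\rangle])\beta\equiv\bot$ |
| PrAx2 | $[\mathrm{true}]\equiv\varepsilon$ |
| PrAx3 | $[\varphi\vee\psi]\equiv[\varphi]\cup[\psi]$ |
| IsAx1–3 | $\cup$ is associative, commutative and idempotent |
| IsAx4 | $\alpha(\beta\gamma)\equiv(\alpha\beta)\gamma$ |
| IsAx5 | $\varepsilon\alpha\equiv\alpha$ and $\alpha\varepsilon\equiv\alpha$ |
| IsAx6 | $\alpha(\beta\cup\gamma)\equiv\alpha\beta\cup\alpha\gamma$ and $(\alpha\cup\beta)\gamma\equiv\alpha\gamma\cup\beta\gamma$ |
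| IsAx7 | $\bot\cup\alpha\equiv\alpha$ |
| NdAx1 | $\varphi\equiv\neg(\neg\varphi\vee\psi)\vee\neg(\neg\varphi\vee\neg\psi)$ |
| NdAx2 | $\langle[\varphi]\rangle\equiv\varphi$ |
| NdAx3 | $\langle\alpha\cup\beta\rangle\equiv\langle\alpha\rangle\vee\langle\beta\rangle$ |
| NdAx4 | $\langle\alpha\beta\rangle\equiv\langle\alpha[\langle\beta\rangle]\rangle$ |
| EqAx1 | $\langle\alpha=\beta\rangle\equiv\langle\beta=\alpha\rangle$ |
| EqAx2 | $\langle\alpha\cup\beta=\gamma\rangle\equiv\langle\alpha=\gamma\rangle\vee\langle\beta=\gamma\rangle$ |
| EqAx3 | $\varphi\wedge\langle\alpha=\beta\rangle\equiv\langle[\varphi]\alpha=\beta\rangle$ |
| EqAx4 | $\langle\alpha=\beta\rangle\le\langle\alpha\rangle$ |
| EqAx5 | $\langle\gamma[\langle\alpha=\beta\rangle]\rangle\le\langle\gamma\alpha=\gamma\beta\rangle$ |
| EqAx6 | $\langle\alpha=\alpha\rangle\equiv\langle\alpha\rangle$ |
| EqAx7 | $\langle\alpha=\varepsilon\rangle\wedge\langle\beta=\varepsilon\rangle\le\langle\alpha=\beta\rangle$ |
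| EqAx8 | $\langle\alpha=\beta[\langle\varepsilon=\gamma\rangle]\rangle\le\langle\alpha=\beta\gamma\rangle$ |

**Table 2.** Schemes for inequality.

| Name | Scheme |
|---|---|
| NeqAx0 | $\langle\varepsilon\neq\varepsilon\rangle\equiv\mathrm{false}$ |
| NeqAx1–5 | EqAx1–5 with $\neq$ in place of $=$ |
| NeqAx6 | $\langle\alpha=\gamma\rangle\wedge\langle\beta=\eta\rangle\le\langle\alpha=\beta\rangle\vee\langle\gamma\neq\eta\rangle$ |
| NeqAx7 | $\langle\alpha\neq\gamma\rangle\wedge\langle\beta=\eta\rangle\le\langle\alpha\neq\beta\rangle\vee\langle\gamma\neq\eta\rangle$ |
| NeqAx8 | $\langle\gamma=\eta[\neg\langle\alpha=\beta\rangle\wedge\langle\alpha\rangle]\beta\rangle\le\langle\gamma\neq\eta\alpha\rangle$ |
| NeqAx9 | $\langle\gamma\neq\eta[\neg\langle\alpha\neq\beta\rangle\wedge\langle\alpha\rangle]\beta\rangle\le\langle\gamma\neq\eta\alpha\rangle$ |
| NeqAx10 | $\langle\gamma=\eta[\neg\langle\alpha\neq\alpha\rangle\wedge\langle\alpha=\beta\rangle]\alpha\rangle\le\langle\gamma=\eta\beta\rangle$ |

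**Proposition 1 (Soundness).** *Every equivalence derivable in $\mathsf{XP}^-$ or $\mathsf{XP}$ is valid in all data trees.*

*Proof.* The rules preserve validity because the semantics is compositional. For EqAx8 and NeqAx8–10, consider a node $z$ that passes the displayed test. The test gives, respectively:

- $V_z(\varepsilon)\subseteq V_z(\gamma)$;
- $V_z(\alpha)$ is nonempty and disjoint from $V_z(\beta)$;
- $V_z(\beta)\subseteq V_z(\alpha)$;
- $V_z(\alpha)\subseteq V_z(\beta)$.

Each of these yields the corresponding right side. The other schemes are immediate from the semantics. ∎

**Proposition 2.** *NeqAx0 is not derivable from the other schemes.*

*Proof.* Reinterpret $\langle\alpha\neq\beta\rangle$ as $\langle\alpha\rangle\wedge\langle\beta\rangle$. The rules, Table 1 and NeqAx1–5 remain sound. In NeqAx6–8, the left side implies that both paths in the inequality test on the right have an endpoint, so these schemes remain valid. The left sides of NeqAx9–10 become unsatisfiable. However, $\langle\varepsilon\neq\varepsilon\rangle$ now holds at every node. ∎

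From here on we fix either system, together with its language. The symbols $\equiv$ and $\le$ assert derivability in that system, and $*$ ranges over its comparison symbols. We use IsAx1–7 and the symmetry of comparisons without mention. The following laws are elementary; the data-free ones go back to [6].

**Fact 3.**

- **(L1)** *Modulo $\equiv$, node expressions form a Boolean algebra with bounds $\mathrm{false}$ and $\mathrm{true}$.*
- **(L2)** *Concatenation, tests and diamonds distribute over finite unions or disjunctions in each argument. In particular, they are monotone.*
- **(L3)** *If $\psi\le\neg\langle\alpha\rangle$, then $[\psi]\alpha\equiv\bot$.*
- **(L4)** *If $\psi\wedge\varphi\equiv\mathrm{false}$, then $[\psi][\varphi]\equiv\bot$. If $\psi\le\varphi$, then $[\psi][\varphi]\equiv[\psi]\equiv[\varphi][\psi]$.*
- **(L5)** *If $\psi\le\langle\alpha*\beta\rangle$, then $\langle\eta[\psi]\gamma\rangle\le\langle\eta[\psi]\alpha*\eta[\psi]\beta\rangle$.*
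- **(L6)** *In $\mathsf{XP}$, $\langle\alpha\neq\alpha\rangle\wedge\langle\beta\rangle\le\langle\alpha\neq\beta\rangle$.*

*Proof.* (L1) By NdAx2–3, $\varphi\vee\psi\equiv\langle[\varphi]\cup[\psi]\rangle$. Hence $\vee$ is associative and commutative, with unit $\mathrm{false}$. Huntington's theorem [9] states that an associative and commutative $\vee$, with a unary $\neg$ satisfying NdAx1, defines a Boolean algebra. Its meet is $\wedge$, by double negation.

(L2), (L3) Binary distributivity, and hence monotonicity, is given by IsAx6, PrAx3, NdAx3, EqAx2 and NeqAx2. Then (L3) follows from $[\psi]\alpha\le[\neg\langle\alpha\rangle]\alpha\equiv\bot$, by PrAx1. For empty unions, PrAx1 with $\beta=\varepsilon$ gives $\alpha\bot\equiv\bot$, and (L3) gives $\bot\alpha\equiv\bot$. Finally, $\langle\bot*\beta\rangle\le\langle\bot\rangle\equiv\mathrm{false}$ by EqAx4 or NeqAx4, and NdAx2.

(L4) The first claim is (L3) with $\alpha=[\varphi]$. For the second, multiply $\varepsilon\equiv[\varphi]\cup[\neg\varphi]$ by $[\psi]$ on either side and use the first.

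(L5) By NdAx4 and PrAx2, $\langle\eta[\psi]\gamma\rangle\equiv\langle\eta[\psi][\langle\gamma\rangle]\rangle\le\langle\eta[\psi]\rangle$. By (L4), the last expression is equivalent to $\langle\eta[\psi][\langle\alpha*\beta\rangle]\rangle$. Apply EqAx5 or NeqAx5.

(L6) Take $\gamma=\alpha$ and $\eta=\beta$ in NeqAx7, and use EqAx6. ∎

### 3.2 Normal forms

**Definition 4.** Define finite sets $P_n$ and $N_n$ by recursion. Let

$$P_0=\{\varepsilon\},\qquad P_{n+1}=\{\varepsilon\}\cup\{{\downarrow}[\theta]p : \theta\in N_n,\ p\in P_n\}.$$

A *diamond of level $n$* is an expression $\langle p*q\rangle$ with $p,q\in P_n$. The set $N_n$ consists of the consistent conjunctions of one label and, for each diamond of level $n$, either that diamond or its negation. Conjuncts are listed in a fixed order.

We say that $\psi$ *decides* $\varphi$ if $\psi\le\varphi$ or $\psi\le\neg\varphi$. Two observations follow from (L1), LbAx1–2 and the semantics.

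- **(N1)** We have $\bigvee N_n\equiv\mathrm{true}$. Each $\psi\in N_n$ decides every Boolean combination of labels and diamonds of level $n$. In particular, it decides $\langle p\rangle\equiv\langle p=p\rangle$ for $p\in P_n$.
- **(N2)** A node satisfies at most one member of $N_n$. Since paths in a tree are unique, a pair of nodes satisfies at most one member of $P_n$.

**Theorem 5 (Normal form).** *Let $\varphi$ be a node expression and $\alpha$ a path expression. For all sufficiently large $n$:*

1. *Every $\psi\in N_n$ decides $\varphi$. Consequently, $\varphi\equiv\bigvee\{\psi\in N_n:\psi\le\varphi\}$.*
2. *The expression $\alpha$ is provably equivalent to a finite union of terms $[\psi]p$ with $\psi\in N_n$, $p\in P_n$ and $\psi\le\langle p\rangle$.*

*Proof.* Call a path expression *normalizable* if it satisfies item 2 for all large $n$. The condition $\psi\le\langle p\rangle$ can be ignored, because terms that violate it vanish by (N1) and (L3). The path $\varepsilon\equiv\bigcup_{\psi\in N_n}[\psi]\varepsilon$ is normalizable.

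By simultaneous structural induction, we prove item 1 for $\varphi$ and the following statement for $\alpha$: *if $\beta$ is normalizable, so is $\alpha\beta$.* Taking $\beta=\varepsilon$ gives item 2.

- If $\alpha$ is $\varepsilon$, a concatenation or a union, use the semiring laws and the induction hypothesis.
- If $\alpha=[\varphi]$ and $n$ is large, each $\psi\in N_n$ decides $\varphi$. By (L4), $[\varphi][\psi]p$ is equivalent to $[\psi]p$ or to $\bot$.
- If $\alpha={\downarrow}$, each term $[\theta]p$ of $\beta$ at level $n$ gives ${\downarrow}[\theta]p\in P_{n+1}$, and ${\downarrow}[\theta]p\equiv\bigcup_{\psi\in N_{n+1}}[\psi]{\downarrow}[\theta]p$.
- Labels and Boolean connectives are immediate.
- For $\langle\alpha*\beta\rangle$, normalize $\alpha$ and $\beta$ at the same large level. By (L2) and EqAx3 or NeqAx3, we obtain a disjunction of expressions $\langle[\psi]p*[\psi']q\rangle\equiv\psi\wedge\psi'\wedge\langle p*q\rangle$, to which (N1) applies. This also covers $\langle\alpha\rangle\equiv\langle\alpha=\alpha\rangle$. ∎

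### 3.3 Completeness for node and path expressions

The following lemma is proved in §3.3.1.

**Lemma 6.** *Every $\psi\in N_n$ holds at the root of some finite data tree.*

**Theorem 7 (Completeness).** *Let $E$ and $F$ be both node expressions or both path expressions of $\mathrm{XPath}_=(\downarrow)$ [resp. $\mathrm{XPath}_=(\downarrow)^-$]. The following are equivalent:*

1. *$E\equiv F$ is derivable in $\mathsf{XP}$ [resp. $\mathsf{XP}^-$].*
2. *$E\equiv F$ is valid in all data trees.*
3. *$E\equiv F$ is valid in all finite data trees.*

*Proof.* By soundness, it suffices to show that 3 implies 1. Apply Theorem 5 to $E$ and $F$ with the same $n$.

Suppose they are node expressions. Each $\psi\in N_n$ decides both of them, and holds somewhere in a finite tree by Lemma 6. By soundness and item 3, $\psi\le E$ iff $\psi\le F$. So $E$ and $F$ are provably equivalent to the same disjunction.

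Suppose they are path expressions, and let $[\psi]p$ be a term of $E$. Take a finite tree whose root $x$ satisfies $\psi$. Since $\psi\le\langle p\rangle$, some pair $(x,y)$ satisfies $[\psi]p$. By item 3 this pair satisfies a term of $F$, which by (N2) is $[\psi]p$ itself. By symmetry, the two unions have the same terms. ∎

#### 3.3.1 Canonical model

**Insight into the construction.** The *description* of a value is the set of paths in $P_n$ that reach it from the root. In a model of $\psi$, descriptions obey three constraints.

1. Any two paths $p,q$ in a description satisfy $\psi\le\langle p=q\rangle$.
2. Some paths force others. For example, if $\theta\le\langle\varepsilon=q\rangle$, then a value reached by ${\downarrow}[\theta]$ is also reached by ${\downarrow}[\theta]q$.
3. A path that $\psi$ declares single-valued belongs to the description of only one value.

We show that any finite family of descriptions obeying a syntactic form of these constraints can be realized. Each child supplies one required pair of a value and a path. It is also told the values of the paths through it that are single-valued at the root.

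**Formalization.**

**Definition 8.** Let $\psi\in N_n$ and $p,q\in P_n$.

- Write $p\sim_\psi q$ if $\psi\le\langle p=q\rangle$. Call $p$ *$\psi$-live* if $p\sim_\psi p$, that is, if $\psi\le\langle p\rangle$.
- In $\mathsf{XP}$, call $p$ *$\psi$-rigid* if it is $\psi$-live and $\psi\le\neg\langle p\neq p\rangle$. In $\mathsf{XP}^-$, the only $\psi$-rigid path is $\varepsilon$.
- Write $p\sqsubseteq_\psi q$ if, for all path expressions $\gamma,\eta$ and every $*$,
$$\langle\gamma*\eta[\psi]p\rangle\le\langle\gamma*\eta[\psi]q\rangle.$$

We omit $\psi$ when it is clear. The relation $\sim$ is symmetric and relates only live paths, by EqAx4. The relation $\sqsubseteq$ is a preorder. The path $\varepsilon$ is live and rigid in both systems; this is our only use of NeqAx0.

**Lemma 9.** *In $\mathsf{XP}$, let $p,q$ be live. Then $\psi\le\neg\langle p\neq q\rangle$ iff $p$ and $q$ are rigid and $p\sim q$.*

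*Proof.* Suppose $\psi\le\neg\langle p\neq q\rangle$. Both paths are rigid by (L6). Moreover $p\sim q$, by the instance $\langle p=p\rangle\wedge\langle q=q\rangle\le\langle p=q\rangle\vee\langle p\neq q\rangle$ of NeqAx6. The converse follows from the instance $\langle p\neq q\rangle\wedge\langle p=q\rangle\le\langle p\neq p\rangle\vee\langle q\neq q\rangle$ of NeqAx7. ∎

**Lemma 10.** *Let $\psi\in N_n$ and $p,q,r,s\in P_n$.*

1. *If $p\sqsubseteq q$ and $\psi\le\langle s*p\rangle$, then $\psi\le\langle s*q\rangle$.*
2. *If $r$ is rigid and $r\sim q$, then $r\sqsubseteq q$.*

*Proof.* 1. By EqAx3 or NeqAx3, and taking $\eta=\varepsilon$, we have $\psi\le\langle s*[\psi]p\rangle\le\langle s*[\psi]q\rangle\le\langle s*q\rangle$.

2\. By (L4), any test implied by $\psi$ may be inserted after $[\psi]$. We apply the axioms with the prefix $\eta[\psi]$.

In $\mathsf{XP}^-$ we have $r=\varepsilon$. Insert $[\langle\varepsilon=q\rangle]$ and apply EqAx8.

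In $\mathsf{XP}$, when $*$ is $=$, insert $[\neg\langle r\neq r\rangle\wedge\langle r=q\rangle]$ and apply NeqAx10. When $*$ is $\neq$ and $q$ is rigid, Lemma 9 lets us insert $[\neg\langle q\neq r\rangle\wedge\langle q\rangle]$ and apply NeqAx9. In the remaining case $\psi\le\langle q\neq q\rangle$, and NeqAx4, (L5) and (L6) give

$$\langle\gamma\neq\eta[\psi]r\rangle\le\langle\gamma\rangle\wedge\langle\eta[\psi]r\rangle\le\langle\gamma\rangle\wedge\langle\eta[\psi]q\neq\eta[\psi]q\rangle\le\langle\gamma\neq\eta[\psi]q\rangle.\qquad∎$$

The next lemma relates a node to its children. We abbreviate ${\downarrow}[\theta]p$ to $\theta p$, and put $\theta S=\{\theta p:p\in S\}$.

**Lemma 11.** *Let $\psi\in N_{n+1}$, $\theta\in N_n$ and $p,q,r,s\in P_n$.*

1. *If $q\sqsubseteq_\theta s$, then $\theta q\sqsubseteq_\psi\theta s$.*
2. *If $\theta p$ is $\psi$-live, then $p$ is $\theta$-live, and $\theta\le\langle q*s\rangle$ implies $\psi\le\langle\theta q*\theta s\rangle$.*
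3. *If $\theta r$ is $\psi$-rigid (which happens only in $\mathsf{XP}$), then $r$ is $\theta$-rigid, and $\theta r\sim_\psi\theta q$ implies $r\sim_\theta q$.*

*Proof.* 1. Substitute $\eta[\psi]{\downarrow}$ for $\eta$ in the definition of $\sqsubseteq_\theta$.

2\. If $p$ were not $\theta$-live, (L3) would give $\psi\le\langle\theta p\rangle\equiv\mathrm{false}$. The second claim is (L5) with $\eta={\downarrow}$ and $\gamma=p$.

3\. By item 2, $r$ is $\theta$-live, and $\theta\le\langle r\neq r\rangle$ would contradict the rigidity of $\theta r$. So $r$ is $\theta$-rigid. If $r\not\sim_\theta q$, then $\theta\le\neg\langle r=q\rangle\wedge\langle r\rangle$. Inserting this test and applying NeqAx8 gives $\langle\theta r=\theta q\rangle\le\langle\theta r\neq\theta r\rangle$. Since $\theta r$ is rigid, $\theta r\not\sim_\psi\theta q$. ∎

**Definition 12.** Let $\psi\in N_n$.

- A *$\psi$-clique* is a possibly empty set $C\subseteq P_n$ with $p\sim q$ for all $p,q\in C$, including $p=q$.
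- A *$\psi$-profile* is a clique that is upward closed under $\sqsubseteq$. It is *rigid* if it contains a rigid path.
- A *$\psi$-plan* is a family $(C_d)_{d\in D}$ of profiles, indexed by a finite set $D$ of data values, in which no rigid profile is repeated.

**Lemma 13.**

1. *The upward closure of a clique is a profile.*
2. *Every rigid path belongs to exactly one profile.*
3. *In $\mathsf{XP}$, every live non-rigid path belongs to a non-rigid profile.*

*Proof.* 1. If $p\sim q$, $p\sqsubseteq p'$ and $q\sqsubseteq q'$, two applications of Lemma 10(1) give $p'\sim q'$.

2\. A rigid $r$ belongs to the upward closure of $\{r\}$. Any profile containing $r$ is contained in $\{q:r\sim q\}$, being a clique, and contains this set by Lemma 10(2).

3\. If $\psi\le\langle p\neq p\rangle$ and $p\sqsubseteq q$, two applications of Lemma 10(1) give $\psi\le\langle q\neq q\rangle$. So the upward closure of $\{p\}$ contains no rigid path. ∎

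Lemma 6 is the case $D=\emptyset$ of the following statement.

**Lemma 14 (Realization).** *Let $\psi\in N_n$ and let $(C_d)_{d\in D}$ be a $\psi$-plan. There is a finite data tree whose root $x$ satisfies $\psi$, and in which the description*

$$R(d)=\{p\in P_n: d\in V_x(p)\}$$

*equals $C_d$ for every $d\in D$.*

*Proof.* We use induction on $n$. The argument includes the case $n=0$, in which no children are attached.

**The root.** Enlarge the plan with new values until every rigid profile occurs exactly once and every other profile occurs at least twice. It suffices to realize the enlarged plan. By Lemma 13:

- **(S1)** $p\sim q$ iff some $C_d$ contains both $p$ and $q$.
- **(S2)** A rigid path lies in $C_d$ for exactly one $d$.
- **(S3)** In $\mathsf{XP}$, a live non-rigid path lies in $C_d$ for at least two $d$.

Give the root $x$ the label of $\psi$ and the unique value $d$ with $\varepsilon\in C_d$.

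**The children.** We attach one subtree for each pair $(d,\theta p)$ with $d\in D$ and $\theta p\in C_d$. Fix such a pair. For $e\in D$, let

$$S_e=\{s\in P_{n-1}:\ \theta s\in C_e,\ \text{and either }\theta s\text{ is }\psi\text{-rigid or }(e,s)=(d,p)\},$$

and let $C'_e$ be the upward closure of $S_e$ under $\sqsubseteq_\theta$. Since $\theta S_e\subseteq C_e$ and $C_e$ is upward closed, Lemma 11(1) gives

$$\theta C'_e\subseteq C_e.\tag{1}$$

We check that $(C'_e)_{e\in D}$ is a $\theta$-plan. Any $s,s'\in S_e$ satisfy $\theta s\sim_\psi\theta s'$. If one of these two paths is $\psi$-rigid, then $s\sim_\theta s'$ by Lemma 11(3). Otherwise $s=s'=p$, which is $\theta$-live by Lemma 11(2). So $S_e$ is a $\theta$-clique, and $C'_e$ is a $\theta$-profile.

Now suppose $C'_e=C'_f\neq\emptyset$ for distinct $e,f$, named so that $e\neq d$. Then $S_e$ contains some $r$ with $\theta r$ rigid. By (1), $\theta r$ lies in both $C_e$ and $C_f$, contradicting (S2). So no nonempty profile is repeated.

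The induction hypothesis gives a finite tree whose root satisfies $\theta$ and whose descriptions $R'$ satisfy $R'(e)=C'_e$ for all $e\in D$. Attach it below $x$.

Do this for every pair $(d,\theta p)$, renaming the values outside $D$ so that each occurs in at most one subtree. By (N2), for every value $e$,

$$\theta q\in R(e)\iff q\in R'(e)\text{ in some subtree built for }\theta.\tag{2}$$

**Verification for the values in $D$.** Let $e\in D$. We show that $R(e)=C_e$. The two sets agree on $\varepsilon$, by the choice of the root's value. On the other paths, (1) and (2) give $R(e)\subseteq C_e$. Conversely, if $\theta p\in C_e$, then $p\in C'_e$ in the subtree built for $(e,\theta p)$, so $\theta p\in R(e)$.

**Verification for the other values.** Let $e\notin D$. We show that $R(e)$ is a clique with no rigid path. We may assume that $e$ occurs in the tree. It then occurs in a single subtree, built for some $(d,\theta p)$, and $R(e)=\theta R'(e)$.

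For $q,s\in R'(e)$, the root of that subtree satisfies both $\theta$ and $\langle q=s\rangle$. Since $\theta$ decides this diamond, soundness gives $q\sim_\theta s$. By Lemma 11(2), $R(e)$ is a $\psi$-clique.

Suppose that $\theta r\in R(e)$ is rigid. By (S2), $\theta r\in C_f$ for some $f\in D$, so $r\in S_f\subseteq R'(f)$. Thus $r$ reaches both $e$ and $f$ from the root of the subtree, which therefore satisfies $\langle r\neq r\rangle$. But this root satisfies $\theta$, and $\theta\le\neg\langle r\neq r\rangle$ by Lemma 11(3). This is a contradiction.

**Verification of $\psi$.** The label is correct. By the two preceding verifications and (S1), for $p,q\in P_n$,

$$V_x(p)\cap V_x(q)\neq\emptyset\iff p\sim q.$$

So all equality conjuncts of $\psi$, positive or negative, hold at $x$. This finishes the proof for $\mathsf{XP}^-$.

In $\mathsf{XP}$, the same verifications with (S2) and (S3) show that $V_x(p)$ is empty if $p$ is not live, is a singleton if $p$ is rigid, and has at least two elements otherwise.

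The diamond $\langle p\neq q\rangle$ fails at $x$ iff one of $V_x(p),V_x(q)$ is empty or they are the same singleton. That happens iff one of $p,q$ is not live, or both are rigid and $p\sim q$. By NeqAx4 and Lemma 9, this is equivalent to $\psi\le\neg\langle p\neq q\rangle$. So all inequality conjuncts hold as well. ∎

## 4 Conclusions

Both completeness theorems follow from one realization lemma. Inequality tests enter the construction only by allowing rigid paths other than $\varepsilon$. Theorem 7 also shows that NeqAx0 is the entire gap in the original list: a sound extension of that list is complete exactly when it derives this law. The proof never uses EqAx7, which is therefore redundant.

The construction also recovers the bounded tree model property of [1]. In Theorem 5, $n$ can be taken to be the number of occurrences of $\downarrow$. At level $m$ we need to add at most $2^{|P_m|+1}$ values to the plan, and we attach at most $|D|\,|P_m|$ children. The size of the model is thus bounded by a primitive recursive function of the size of the expression.

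Our induction depends on each expression seeing only to a bounded depth, so it does not apply as it stands to the `descendant` axis.
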